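\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{fact}{Fact}
\renewcommand{\thefact}{\Alph{fact}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\DeclareMathOperator{\Gl}{Gl}
\DeclareMathOperator{\Sl}{Sl}
\DeclareMathOperator{\Oo}{O}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\begin{center}
{\Large \bf Adjoint orbits of linear algebraic groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
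\end{center}

\begin{abstract}
Cushman and van der Kallen showed that an adjoint orbit of a real affine
orthogonal group splits uniquely into an indecomposable nilpotent part and
an orbit of an ordinary orthogonal group. We prove such a splitting for
every linear algebraic group over every field of characteristic zero, and
we give a linear algebra test for indecomposability. The proof rests on a
conjugacy theorem for reductive subgroups that are stable under a possibly
nonreductive group of operators. Uniqueness fails in every positive
characteristic. As an application we find normal forms for the group fixing
any number of vectors in an orthogonal or symplectic space.
\end{abstract}

\section{Introduction}

Let $k$ be a field of characteristic zero and let $G\subseteq\Gl_n$ be a
linear algebraic group over $k$, not necessarily connected. Its Lie algebra
$\g$ is a space of matrices over $k$, which carries the \emph{adjoint action}
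\[
G(k)\times\g\to\g:\ (g,X)\mapsto \Ad_gX=gXg^{-1}.
\]
We write $G_X$ for the centralizer of $X$. The group $G$ is the semidirect
product of its \emph{unipotent radical} $R_u(G)$ and a reductive subgroup,
called a \emph{Levi subgroup}. For reductive groups the theory of adjoint
orbits is classical. In particular, Burgoyne and Cushman \cite{BC} give
normal forms for the real classical groups in terms of what they call
\emph{types}.

A basic nonreductive example is the affine orthogonal group, which is the
isotropy group of an isotropic vector in a real inner product space.
Cushman and van der Kallen \cite[theorem 1]{CK} proved that each of its
adjoint orbits is, in a unique way, the sum of an \emph{indecomposable
nilpotent distinguished type} and of ordinary types. Cushman \cite{C}
extended this to the isotropy group of such a vector in any real classical
group. For a semidirect product $H\ltimes V$ with $V$ a vector space,
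Arathoon \cite{A} describes the adjoint orbits through the orbits of
$H_\xi$ on $V/\xi V$, where $\xi\in\Lie H$. The groups $H_\xi$ are in general
again nonreductive.

Our goal is to prove the theorem of Cushman and van der Kallen for all $G$
and all $k$ of characteristic zero. We define indecomposable elements of
$\g$ and show that every $X\in\g$ is a sum $X_0+Y$, where $X_0$ is
indecomposable and nilpotent and $Y$ lies in the Lie algebra $\fl$ of a Levi
subgroup $L$ of $G_{X_0}$. The triple $(X_0,L,Y)$ is unique up to conjugation
by $R_u(G_X)(k)$. This gives a bijection
\[
\g/G(k)\;\cong\;\coprod_{X_0}\ \fl/L(k),
\]
where $X_0$ runs over the indecomposable orbits. The orbit of $X_0$ plays the
role of the distinguished type, and the orbit of $Y$ under the reductive
group $L$ plays the role of the type. Coadjoint orbits have long been known
to admit a description of this shape, due to Duflo \cite[chapter I]{D},
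with linear forms of unipotent type in the place of $X_0$. Our theorem is
its adjoint counterpart.

For general $G$ there is no vector space to cut into summands. A summand is
replaced by a reductive subgroup normalized by $X$, and the main point is
that the maximal such subgroups are conjugate under $G_X$. We prove this with
$X$ replaced by any algebraic group of operators. For completely reducible
operators, results of this kind are due to Mostow \cite{M}, Taft \cite{T}
and Hallahan \cite{H}. In that case there is a stable Levi factor. In our
case there is usually none. We therefore degenerate the Lie bracket until it
acquires a reductive group of symmetries, take a stable Levi factor of the
limit, and deform it back. The degeneration is a finite dimensional form of
the reductive envelope of Andr\'e and Kahn \cite{AK} and O'Sullivan \cite{OS}.

We do not list the indecomposable orbits of every group. When $G$ is
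unipotent all elements are indecomposable, and the theorem says nothing. We
do give a test for indecomposability valid for all $G$, and a complete list
for the pointwise stabilizer of any subspace of an orthogonal or symplectic
space. The bijection between adjoint and coadjoint orbits, found in
\cite{CK} and studied in \cite{A}, is not treated here. \medskip

The paper is arranged as follows. Section \ref{s2} collects the known facts
that we use. In section \ref{s3} we state the classification and the
conjugacy theorem. Section \ref{s4} treats semisimple subalgebras, and
section \ref{s5} completes the proofs. The test for indecomposability is in
section \ref{s6}. In section \ref{s7} we specialize to isotropy groups and
recover the adjoint classification of \cite{CK}. Section \ref{s8} deals with
conjugacy classes, arbitrary Lie groups, and positive characteristic.

\section{Linear algebraic groups}\label{s2}

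In this section we fix conventions and recall four facts. \medskip

Algebraic groups are linear, and their subgroups are closed and defined over
$k$. Modules are finite dimensional and rational. A \emph{reductive} group
may be disconnected. The identity component of $G$ is $G^0$, and a superscript
$\Gamma$ denotes the fixed points of $\Gamma$.

We use freely the correspondence between groups and Lie algebras in
characteristic zero \cite[\S 7]{B} and the structure theory of Lie algebras
\cite{J}. In particular $\Lie(G^\Gamma)=\g^\Gamma$, and unipotent groups are
connected. The derived algebra of any subalgebra of $\g$ is algebraic, so a
semisimple subalgebra belongs to a connected semisimple subgroup. Central
elements of a reductive group, or of its Lie algebra, are semisimple. For
$X\in\g$ there is a smallest subgroup $\Gamma(X)$ whose Lie algebra contains
$X$. It is connected and commutative, its centralizer is $G_X$, and it is a
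torus if $X$ is semisimple. The Jordan decomposition is written $X=X_s+X_n$.

If $R\subseteq G$ is reductive with Lie algebra $\fr$, then
\begin{equation}\label{norm}
\Lie N_G(R)=\fr+\g^R .
\end{equation}
Indeed $R$ acts completely reducibly on the left hand side and trivially on
its quotient by $\fr$. The opposite inclusion is clear.

\begin{fact}[Mostow \cite{M}]\label{fA}
$G$ has a Levi subgroup $L$, and every reductive subgroup of $G$ is conjugate
into $L$ by an element of $R_u(G)(k)$.
\end{fact}

\begin{fact}\label{fB}
Let a reductive group $M$ act on $G$ by automorphisms. Then $G$ has an
$M$-stable Levi subgroup $L$, and every $M$-stable reductive subgroup $R$ is
conjugate into $L$ by an element of $R_u(G)^M(k)$.
\end{fact}

This follows from fact \ref{fA}. A Levi subgroup of $G\rtimes M$ containing
$M$ has the form $L\rtimes M$. Some $u\in R_u(G)(k)$ conjugates $R\rtimes M$
into it. For $m\in M$ the commutator $umu^{-1}m^{-1}$ lies in
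$R_u(G)\cap(L\rtimes M)$, which is trivial.

\begin{fact}[Mostow \cite{M}, Taft \cite{T}]\label{fC}
Let a reductive group $M$ act by automorphisms on a finite dimensional Lie
algebra. Then there is an $M$-stable Levi subalgebra. Given any such, every
$M$-stable semisimple subalgebra is carried into it by $e^{\ad z}$ for some
$M$-fixed element $z$ of the nilradical.
\end{fact}

\begin{fact}[Matsushima, Luna; see \cite{L}]\label{fD}
Let $k$ be algebraically closed and let a reductive group $M$ act on an
affine variety. If $My$ is the closed orbit in the closure of $Mx$, then the
stabilizer $M_y$ is reductive and contains a conjugate of $M_x$.
\end{fact}

\section{Classification of adjoint orbits}\label{s3}

A \emph{splitting} of $X\in\g$ is an equation $X=Z+Y$ in which $Z\in\g$ is
nilpotent and $Y$ lies in the Lie algebra of a reductive subgroup of $G_Z$.
We call $X$ \emph{indecomposable} if $Y=0$ in every splitting of $X$. The
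Jordan decomposition is a splitting, so indecomposable elements are
nilpotent.

A \emph{decomposition} of $X$ is a triple $(X_0,L,Y)$ in which $X_0$ is
indecomposable, $L$ is a Levi subgroup of $G_{X_0}$, $Y\in\fl$, and
$X=X_0+Y$. Our main result is

\begin{thm}\label{main}
Let $G$ be a linear algebraic group over a field $k$ of characteristic zero.
\begin{itemize}
\item[1.] Every $X\in\g$ has a decomposition. Any two decompositions of $X$
are conjugate by an element of $R_u(G_X)(k)$.
\item[2.] Choose a representative $X_0$ of each indecomposable $G(k)$-orbit,
and a Levi subgroup $L$ of each $G_{X_0}$. Then $(X_0,Y)\mapsto X_0+Y$ induces
a bijection $\coprod_{X_0}\fl/L(k)\to\g/G(k)$.
\item[3.] If $(X_0,L,Y)$ is a decomposition of $X$, then $L\cap G_X=L_Y$, and
this group contains a Levi subgroup of $G_X$.
\end{itemize}
\end{thm}

If $G$ is reductive, then $X_0=0$. If $G$ is solvable, then $X_0=X_n$. In
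general the theorem extracts from $X$ as much as can be put in a reductive
subgroup centralizing the remainder. It will be deduced from

\begin{thm}\label{conj}
Let an algebraic group $\Gamma$ act algebraically on $G$ by automorphisms,
all over $k$. Then every $\Gamma$-stable reductive subgroup of $G$ lies in a
maximal one. Any two maximal $\Gamma$-stable reductive subgroups are
conjugate by an element of $R_u(G^\Gamma)(k)$, and they remain maximal over
the algebraic closure of $k$.
\end{thm}

Both proofs are completed in section \ref{s5}. To link the two statements,
call a reductive subgroup $R$ \emph{$X$-stable} if it is normalized by
$\Gamma(X)$. By (\ref{norm}) this means that $X\in\fr+\g^R$.

\begin{lem}\label{split}
Let $L$ be a maximal $X$-stable reductive subgroup.
\begin{itemize}
\item[1.] For every $Y\in\fl$, $L$ is a maximal $(X-Y)$-stable reductive
subgroup.
\item[2.] There is exactly one $Y\in\fl$ such that $X-Y$ is nilpotent and
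fixed by $L$.
\end{itemize}
\end{lem}

\begin{proof}
A reductive subgroup containing $L$ is $X$-stable if and only if it is
$(X-Y)$-stable. This gives 1.

Write $X=Y'+Z$ with $Y'\in\fl$ and $Z\in\g^L$. The torus $T=\Gamma(Z_s)$
commutes with $L$ and fixes $Z$. So $LT$ is reductive and $X$-stable, whence
$T\subseteq L$. Thus $Y=Y'+Z_s$ has the required property. If $Y_1$ and $Y_2$
both have it, then $Y_1-Y_2\in\fl^L$ is semisimple and commutes with $X-Y_1$.
So $(Y_1-Y_2)+(X-Y_1)$ is the Jordan decomposition of the nilpotent element
$X-Y_2$. Hence $Y_1=Y_2$.
\end{proof}

\section{Stable semisimple subalgebras}\label{s4}

In this section $k$ is algebraically closed. We extend Malcev's conjugacy
theorem to Lie algebras with an arbitrary group of operators. \medskip

A reductive group $M\supseteq\Gamma$ is a \emph{hull} of $\Gamma$ if no proper
reductive subgroup of $M$ contains $\Gamma$. By the descending chain
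condition, every reductive group containing $\Gamma$ contains a hull. Fix a
hull $M$. For an $M$-module $F$ and $a\in F^\Gamma$, let $\bar a$ be the image
of $a$ under the $M$-equivariant projection $F\to F^M$. We call $\bar a$ the
\emph{limit} of $a$. This applies in particular to $\Gamma$-equivariant maps
between $M$-modules. Put
\[
J(F)=\{T\in\End(F)^\Gamma \mid \bar T=0\}.
\]
The next lemma is the part of the theory of \cite{AK,OS} that we need.

\begin{lem}\label{limit}
\begin{itemize}
\item[1.] For $a\in F^\Gamma$, the closure of $Ma$ contains $\bar a$ and no
other $M$-fixed point.
\item[2.] If $P:F\to F'$ is an $M$-equivariant polynomial map, then
$\overline{P(a)}=P(\bar a)$ for all $a\in F^\Gamma$.
\item[3.] Every $T\in\End(F)^\Gamma$ has the same characteristic polynomial
as $\bar T$, and $J(F)$ is a nilpotent ideal of $\End(F)^\Gamma$.
\end{itemize}
\end{lem}

\begin{proof}
By fact \ref{fD}, some point in the closure of $Ma$ has a reductive
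stabilizer containing $M_a$, and hence $\Gamma$. Since $M$ is a hull, this
point is fixed by $M$. The projection to $F^M$ is constant on the closure of
$Ma$, so any fixed point there equals $\bar a$. This proves 1. Now $P(\bar a)$
is a fixed point in the closure of $MP(a)$, which proves 2. Apply 2 to the
characteristic polynomial and to composition of maps. It shows that $J(F)$ is
an ideal consisting of nilpotent elements. Such an ideal in a finite
dimensional algebra is nilpotent.
\end{proof}

Let $\g$ be any $M$-module with a $\Gamma$-invariant Lie bracket. By lemma
\ref{limit} the limit of the bracket satisfies the Jacobi identity. It
defines a Lie algebra $\bar\g$ on the same vector space, on which $M$ acts by
automorphisms. We write $\ad_0$ for the adjoint representation of $\bar\g$
and keep $\ad$ for that of $\g$. An automorphism of $\g$ is \emph{elementary}
if it is a product of maps $e^{\ad z}$ with $z\in\g^\Gamma$ and $\ad z$
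nilpotent. Elementary automorphisms commute with $\Gamma$.

We pass from $\bar\g$ back to $\g$ by a Newton iteration, in the spirit of
the correction of almost homomorphisms in \cite{GKR}. Here it stops after
finitely many steps.

\begin{lem}\label{lift}
Let $M$ act by automorphisms on a semisimple Lie algebra $\fs$, and let
$\varphi_0:\fs\to\bar\g$ be an $M$-equivariant homomorphism. Then there is a
$\Gamma$-equivariant homomorphism $\varphi:\fs\to\g$ with limit $\varphi_0$.
Any two such differ by an elementary automorphism of $\g$.
\end{lem}

\begin{proof}
Consider the $M$-modules $C^i=\Hom(\Lambda^i\fs,\g)$. For any linear map
$\varphi\in C^1$ define $d_\varphi:C^i\to C^{i+1}$, $i=0,1,2$, by
\begin{align*}
(d_\varphi z)(x)&=[\varphi x,z],\\
(d_\varphi\psi)(x,y)&=[\varphi x,\psi y]-[\varphi y,\psi x]-\psi[x,y],\\
(d_\varphi c)(x,y,w)&=\textstyle\sum_{\mathrm{cyclic}}
\big([\varphi x,c(y,w)]-c([x,y],w)\big).
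\end{align*}
Put $K_\varphi(x,y)=[\varphi x,\varphi y]-\varphi[x,y]$ and
$(\psi*\psi')(x,y)=\frac12([\psi x,\psi'y]+[\psi'x,\psi y])$. Expanding, and
using the Jacobi identity in $\fs$ and $\g$, we get
\begin{equation}\label{curv}
K_{\varphi+\psi}=K_\varphi+d_\varphi\psi+\psi*\psi,
\qquad d_\varphi K_\varphi=0.
\end{equation}

Call $\varphi\in C^1$ \emph{admissible} if it is $\Gamma$-equivariant with
limit $\varphi_0$. For instance $\varphi_0$ is admissible. Both $K_\varphi$ and
$d_\varphi$ are $M$-equivariant polynomial functions of $\varphi$ and the
bracket of $\g$. So for admissible $\varphi$, lemma \ref{limit} shows that
$K_\varphi$ has limit $0$, and that the limit of $d_\varphi$ is the
Chevalley--Eilenberg differential $d_0$ of the $\fs$-module $\bar\g$. By
Whitehead's lemmas $(C^\bullet,d_0)$ is exact at $C^1$ and $C^2$. Since $M$ is
reductive, there are $M$-equivariant maps $\sigma:C^{i+1}\to C^i$ with
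\begin{equation}\label{hom}
d_0\sigma+\sigma d_0=1\quad\text{on $C^1$ and $C^2$}.
\end{equation}

\noindent\textsc{Existence.} Let $\varphi$ be admissible and put
$K=K_\varphi$. Then
\begin{equation}\label{newton}
\varphi'=\varphi-\sigma K
\end{equation}
is admissible. By (\ref{curv}),
$K_{\varphi'}=K-d_\varphi\sigma K+\sigma K*\sigma K=TK$, where
\[
Tc=c-d_\varphi\sigma c-\sigma d_\varphi c+\sigma K*\sigma c,\qquad c\in C^2 .
\]
The map $T$ is $\Gamma$-equivariant. Its limit is $0$ by (\ref{hom}), because
$\bar K=0$. So $T\in J(C^2)$. Start with $\varphi_0$ and apply (\ref{newton})
$m$ times. The resulting $\varphi$ has $K_\varphi\in J(C^2)^mC^2$, which is
zero for large $m$. Then $\varphi$ is a homomorphism. \medskip

\noindent\textsc{Uniqueness.} Let $\varphi$ and $\varphi'=\varphi+\psi$ be
admissible homomorphisms. Then $\bar\psi=0$, and $d_\varphi\psi+\psi*\psi=0$
by (\ref{curv}). The element $z=\sigma\psi\in\g^\Gamma$ has limit $0$, so
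$\ad z\in J(\g)$. Hence $e^{\ad z}$ is elementary and
$\varphi''=e^{\ad z}\varphi'$ is an admissible homomorphism. With
$f(t)=(e^t-1)/t$ we have $\varphi''-\varphi'=-f(\ad z)\circ d_{\varphi'}z$.
Therefore $\varphi''-\varphi=T'\psi$, where
\[
T'c=c-f(\ad z)\circ(d_{\varphi'}\sigma c)-\sigma(d_\varphi c+\psi*c),
\qquad c\in C^1 .
\]
The limit of $T'$ is $1-d_0\sigma-\sigma d_0=0$, so $T'\in J(C^1)$. Replace
$\varphi'$ by $\varphi''$ and repeat. After $m$ steps the difference from
$\varphi$ lies in $J(C^1)^mC^1$, and so it eventually vanishes.
\end{proof}

\begin{prop}\label{malcev}
Let $\g$ be a finite dimensional Lie algebra, $\Gamma\subseteq\Aut\g$ a
subgroup, and $M\subseteq\Gl(\g)$ a hull of $\Gamma$. Let $\fs_0$ be an
$M$-stable Levi subalgebra of $\bar\g$, and let $\varphi:\fs_0\to\g$ be a
$\Gamma$-equivariant homomorphism whose limit is the inclusion. Then
$\varphi$ is injective, and every $\Gamma$-stable semisimple subalgebra of
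$\g$ is carried into $\varphi(\fs_0)$ by an elementary automorphism.
Consequently the maximal $\Gamma$-stable semisimple subalgebras are exactly
the images of $\varphi(\fs_0)$ under elementary automorphisms.
\end{prop}

Note that $\fs_0$ and $\varphi$ exist by fact \ref{fC} and lemma \ref{lift}.

\begin{proof}
Let $p:\g\to\fs_0$ be an $M$-equivariant projection. The limit of $p\varphi$
is the identity, so $p\varphi$ is invertible by lemma \ref{limit}. Thus
$\varphi$ is injective.

Let $\fr$ be a $\Gamma$-stable semisimple subalgebra. Embed $\Gamma$
diagonally in the reductive group $\Aut\fr\times M$ and choose a hull $M'$
there. The image of $M'$ in $M$ is reductive and contains $\Gamma$, so it is
$M$. Hence limits in $M$-modules are the same for $M'$ as for $M$. From now
on we use $M'$.

The limit $\bar\iota$ of the inclusion $\iota:\fr\to\g$ is an
$M'$-equivariant homomorphism $\fr\to\bar\g$. Its image is semisimple and
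$M$-stable. By fact \ref{fC} there is $z\in\g^M$ such that $\ad_0z$ is
nilpotent and $\theta=e^{\ad_0z}\,\bar\iota$ maps $\fr$ into $\fs_0$. The limit
of $\ad z$ is $\ad_0z$. So $\ad z$ is nilpotent, and $e^{\ad z}$ is elementary
with limit $e^{\ad_0z}$. Now $e^{\ad z}\iota$ and $\varphi\theta$ are
$\Gamma$-equivariant homomorphisms $\fr\to\g$ with the same limit $\theta$. By
lemma \ref{lift} they differ by an elementary automorphism. This carries
$\fr$ into $\varphi(\fs_0)$. The last assertion follows by comparing
dimensions.
\end{proof}

To handle tori and component groups we need a supplement.

\begin{lem}\label{extra}
Let $R\subseteq\Aut\g$ be a reductive subgroup normalized by $\Gamma$. Then
some maximal $\Gamma$-stable semisimple subalgebra of $\g$ is $R$-stable.
\end{lem}

\begin{proof}
The centralizer $C$ of $R$ in $\Gl(\g)$ is a product of general linear
groups. By (\ref{norm}) the normalizer of $R$ in $\Gl(\g)$ has identity
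component $R^0C$, so it is reductive. Choose a hull $M$ of $\Gamma$ in this
normalizer.

We claim that the reductive group $MR$ is a hull of $\Gamma R$. Suppose that
$M_1$ is reductive and $\Gamma R\subseteq M_1\subseteq MR$. The group $M\cap R$
is normal in $M$, hence reductive, and $(M\cap M_1)/(M\cap R)\cong M_1/R$. So
$M\cap M_1$ is reductive. It contains $\Gamma$ and therefore equals $M$. Thus
$M_1=MR$.

Let $a$ be a $\Gamma R$-fixed vector in an $MR$-module $F$. Its limit for $M$
lies in the $M$-submodule $F^R$, and so is fixed by $MR$. By lemma
\ref{limit} it is also the limit of $a$ for $MR$. Now choose $\fs_0$ and
$\varphi$ as in proposition \ref{malcev} for the pair $(\Gamma R,MR)$. By what
we just saw, they satisfy its hypotheses for $(\Gamma,M)$ as well. So the
$R$-stable subalgebra $\varphi(\fs_0)$ is maximal for $\Gamma$.
\end{proof}

\section{Stable reductive subgroups}\label{s5}

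In this section we prove theorems \ref{conj} and \ref{main}. Descent from the
algebraic closure $k^a$ to $k$ uses a well known property of unipotent
groups, whose proof we include.

\begin{lem}\label{descent}
Let $U$ be a unipotent group over $k$. Suppose that $U(k^a)$ acts
transitively, with Zariski closed stabilizers, on a nonempty set
$\mathcal X$. Suppose that $\mathrm{Gal}(k^a/k)$ acts compatibly on
$\mathcal X$ with finite orbits. Then $\mathcal X$ has a Galois fixed point,
and $U(k)$ is transitive on the Galois fixed points.
\end{lem}

\begin{proof}
We find a fixed point by induction on $\dim U$, the case $U=1$ being trivial.
Let $Z$ be the center of $U$. The induction hypothesis for $U/Z$ gives a
Galois stable $Z(k^a)$-orbit. All its points have the same stabilizer, a
Galois stable linear subspace of the vector group $Z(k^a)$. So the orbit is
an affine space with a semilinear affine Galois action. The barycenter of any
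Galois orbit in it is fixed. If $x$ and $y$ are fixed points, apply this
result to the action of $U_y$ on $\{u\in U(k^a)\mid ux=y\}$.
\end{proof}

\begin{proof}[Proof of theorem \ref{conj}]
In the first three steps $k$ is algebraically closed. \medskip

\noindent\textsc{Step} 1. Choose a maximal $\Gamma$-stable semisimple
subalgebra $\fs$ of $\g$. Let $S$ be the corresponding connected subgroup and
put $N=N_G(S)$. Every elementary automorphism of $\g$ comes from $G^\Gamma$,
because $e^{\ad z}=\Ad_{\exp z_n}$ when $\ad z$ is nilpotent. Let $R$ be a
$\Gamma$-stable reductive subgroup of $G$. Apply lemma \ref{extra} and
proposition \ref{malcev} to the images of $\Gamma$ and $R$ in $\Aut\g$. They
show that a $G^\Gamma$-conjugate of $R$ stabilizes $\fs$, that is, lies in $N$.
\medskip

\noindent\textsc{Step} 2. Let $\pi:N\to Q=N/S$ be the quotient map, and let
$D\subseteq Q$ be reductive and $\Gamma$-stable. Then so is $\pi^{-1}(D)$. The
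derived algebra of its Lie algebra equals $\fs$ by maximality. Hence $D^0$ is
a torus. The connected group $R_u(\Gamma)$ acts trivially on $D^0$ and on
$D/D^0$. So for $d\in D$ the map $\alpha\mapsto d^{-1}\alpha(d)$ is a
homomorphism from $R_u(\Gamma)$ to the torus $D^0$, and is therefore trivial.
Thus $D$ lies in $Q'=Q^{R_u(\Gamma)}$.

The reductive group $\Gamma/R_u(\Gamma)$ acts on $Q'$. By fact \ref{fB} there
is a $\Gamma$-stable Levi subgroup $L'$ of $Q'$ into which every such $D$ can
be conjugated by an element of $R_u(Q')^\Gamma\subseteq(Q^\Gamma)^0$. This
element lifts to $N^\Gamma$. Indeed $\Lie N$ is the direct sum of $\fs$ and
its centralizer, both $\Gamma$-stable, so $(\Lie N)^\Gamma$ maps onto
$(\Lie Q)^\Gamma$. Put $L=\pi^{-1}(L')$. Then $L$ is reductive and
$\Gamma$-stable. Together with step 1 this shows that every $\Gamma$-stable
reductive subgroup of $G$ is $G^\Gamma$-conjugate into $L$. \medskip

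\noindent\textsc{Step} 3. In particular $L$ contains a Levi subgroup of
$G^\Gamma$. So $G^\Gamma=L^\Gamma U$ with $U=R_u(G^\Gamma)$, and the conjugating
element may always be taken in $U$. Comparing dimensions and numbers of
components, we see that $L$ is maximal. The maximal $\Gamma$-stable reductive
subgroups are therefore exactly the $U$-conjugates of $L$. \medskip

\noindent\textsc{Step} 4. Now let $k$ be arbitrary. Let $\mathcal X(\Gamma)$ be
the set of maximal $\Gamma$-stable reductive subgroups over $k^a$. By step 3
and lemma \ref{descent} it has members defined over $k$, and these are
conjugate under $U(k)$. It remains to show that every $\Gamma$-stable
reductive subgroup $R$ over $k$ lies in one of them. Let $R\rtimes\Gamma$ act
on $G$, with $R$ acting by conjugation. Choose
$L_1\in\mathcal X(R\rtimes\Gamma)$ defined over $k$. The group $L_1R$ is
reductive and $(R\rtimes\Gamma)$-stable, so $R\subseteq L_1$. Hence any
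$\Gamma$-stable group containing $L_1$ is $(R\rtimes\Gamma)$-stable. This shows
that $L_1\in\mathcal X(\Gamma)$.
\end{proof}

\begin{lem}\label{indec}
An element $X\in\g$ is indecomposable if and only if it is nilpotent and is
fixed by some maximal $X$-stable reductive subgroup. In that case every
$X$-stable reductive subgroup fixes $X$, and the maximal ones are the Levi
subgroups of $G_X$.
\end{lem}

\begin{proof}
Apply theorem \ref{conj} to $\Gamma(X)$. If one maximal $X$-stable reductive
subgroup fixes $X$, then all $X$-stable reductive subgroups do. They are then
precisely the reductive subgroups of $G_X$, so the maximal ones are its Levi
subgroups.

Suppose that $X$ is indecomposable, and let $L$ be a maximal $X$-stable
reductive subgroup. Part 2 of lemma \ref{split} gives a splitting, in which
$Y$ must vanish. So $X$ is nilpotent and fixed by $L$.

Conversely, suppose that the condition holds. Let $X=Z+Y$ be a splitting,
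with $Y\in\fr$ and $R\subseteq G_Z$ reductive. Then $R$ is $X$-stable, so it
fixes $X$ and hence $Y$. Thus $Y$ is semisimple and commutes with $Z$.
Therefore $Y=X_s=0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Let $L$ be a maximal $X$-stable reductive subgroup, and write $X=X_0+Y$ as in
part 2 of lemma \ref{split}. By part 1 of that lemma, $L$ is also maximal for
$X_0$. By lemma \ref{indec}, $(X_0,L,Y)$ is a decomposition. Conversely, let
$(X_0,L,Y)$ be a decomposition of $X$. Then $L$ is maximal for $X_0$ by lemma
\ref{indec}. By lemma \ref{split} it is maximal for $X$ and determines $X_0$
and $Y$. So the decompositions of $X$ correspond bijectively to the maximal
$X$-stable reductive subgroups, and part 1 follows from theorem \ref{conj}.

The map in part 2 is onto by part 1 and fact \ref{fA}. Suppose that $X_0+Y$
and $X_0'+Y'$ are conjugate, where $X_0$ and $X_0'$ are chosen representatives.
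By part 1 some $g\in G(k)$ carries $(X_0,L,Y)$ to $(X_0',L',Y')$. So $X_0=X_0'$,
$L=L'$, and $g\in G_{X_0}(k)$ normalizes $L$. Write $g=lu$ with $l\in L(k)$ and
$u\in R_u(G_{X_0})(k)$. The commutators of $u$ with $L$ lie in
$L\cap R_u(G_{X_0})=1$. Hence $Y'=\Ad_lY$, which proves part 2.

Since $L$ fixes $X_0$, we have $L\cap G_X=L_Y$. A Levi subgroup of $G_X$ is
$X$-stable, so by theorem \ref{conj} it is $G_X(k)$-conjugate into $L$. This
proves part 3.
\end{proof}

\section{Indecomposable elements}\label{s6}

In this section we show how to recognize indecomposable elements and how to
compute $X_0$. Let $\kappa$ be the Killing form of $\g$.

\begin{prop}\label{test}
An element $X\in\g$ is indecomposable if and only if it is nilpotent and
\begin{equation}\label{crit}
\kappa([X,a],[X,b])=0\quad\text{for all } a,b\in\ker(\ad X)^3 .
\end{equation}
\end{prop}

\begin{proof}
Suppose that $X$ is nilpotent but not indecomposable, and let $(X_0,L,Y)$ be
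a decomposition. Then $Y=X-X_0$ is nonzero, and it is nilpotent because $X$
and $X_0$ commute. By the Jacobson--Morozov theorem there is an
$\mathfrak{sl}_2$-triple $(Y,H,Y^-)$ in $\fl$. On $\fl$ we have $\ad X=\ad Y$.
So $Y^-\in\ker(\ad X)^3$ and $[X,Y^-]=H$. The eigenvalues of $\ad H$ are
integers, not all zero. Hence $\kappa(H,H)\ne0$ and (\ref{crit}) fails.

Now suppose that $X$ is indecomposable. By theorem \ref{conj} and lemma
\ref{indec} we may assume that $k$ is algebraically closed. We may also
assume that $D=\ad X$ is nonzero. Extend $D$ to an $\mathfrak{sl}_2$-triple in
$\End(\g)$, with $D$ raising weights. The image $M$ of $\Sl_2$ in $\Gl(\g)$ is
a hull of $\Gamma=\{e^{tD}\mid t\in k\}$. Take $\fs_0$ and $\varphi$ as in
proposition \ref{malcev}. By lemma \ref{indec}, $D$ kills $\varphi(\fs_0)$.
Since $\varphi$ is injective and equivariant, $D$ kills $\fs_0$. But $D$ is a
derivation of $\bar\g$, so it maps the radical of $\bar\g$ into the nilradical.
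Thus $D\g$ lies in the kernel of the Killing form of $\bar\g$. By lemma
\ref{limit} that form is $\bar\kappa$.

The form $\kappa-\bar\kappa$ is killed by $D$ and has no $M$-fixed component.
So it is a sum of forms of positive weight, and it vanishes on any two
vectors of nonnegative weight. The weights in $\ker D^3$ are at least $-2$.
Hence those in $D(\ker D^3)$ are nonnegative, and on this space
$\kappa=\bar\kappa=0$.
\end{proof}

\begin{remark}
The proofs give a procedure for finding $X_0$. Let $M\subseteq\Gl(\g)$ be
generated by the torus $\Gamma(\ad X_s)$ and, if $\ad X_n\neq0$, a commuting
image of $\Sl_2$ through $\ad X_n$. This is a hull of $\Ad\Gamma(X)$. Project
the bracket to its $M$-invariant part, choose an $M$-stable Levi subalgebra
$\fs_0$ of $\bar\g$, and iterate (\ref{newton}). The result $\varphi(\fs_0)$ is
$[\fl,\fl]$ for some decomposition $(X_0,L,Y)$ of $X$. Write $X=Y_1+X'$ with
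$Y_1\in[\fl,\fl]$ and $X'$ centralizing $[\fl,\fl]$. Then $X'-X_0$ is central
in $\fl$, so $X_0$ is the nilpotent part of $X'$.
\end{remark}

\section{Adjoint orbits of isotropy groups}\label{s7}

In this section we make theorem \ref{main} explicit for a family of groups
which contains the affine orthogonal groups. \medskip

Let $\gamma$ be a nondegenerate $\varepsilon$-symmetric bilinear form on a
$k$-vector space $V$, where $\varepsilon=\pm1$. Write $\Oo(V)$ for its isometry
group, which is orthogonal or symplectic. Let $A\subseteq V$ be any subspace
and let $G\subseteq\Oo(V)$ be the group fixing $A$ pointwise. Then $\g$
consists of the skew maps $X$ with $XA=0$.

\begin{lem}\label{summand}
Let $X\in\g$, and let $E$ be maximal among the $X$-invariant nondegenerate
subspaces of $A^\perp$. Then $(X|E^\perp,\Oo(E),X|E)$ is a decomposition of
$X$, where both restrictions are extended by zero.
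\end{lem}

\begin{proof}
The group $\Oo(E)$ is $X$-stable. Let $R\supseteq\Oo(E)$ be an $X$-stable
reductive subgroup of $G$. The space $V^R$ is nondegenerate and $X$-invariant,
and $A\subseteq V^R\subseteq E^\perp$. By maximality $(V^R)^\perp=E$, so
$R=\Oo(E)$. The Fitting summand of $E^\perp$ on which $X$ is invertible is
nondegenerate and lies in $XV\subseteq A^\perp$. By maximality it is zero. So
$X|E^\perp$ is nilpotent, and the first paragraph of the proof of theorem
\ref{main} applies.
\end{proof}

Take $k=\R$, $\varepsilon=1$, and $A$ spanned by an isotropic vector $v^\circ$.
In the language of \cite{CK}, $E^\perp$ carries an indecomposable
distinguished type and $E$ carries a type. So theorem \ref{main}, followed
by the decomposition of types in \cite{BC}, gives \cite[theorem 1]{CK}.
\medskip

We return to general $k$, $\varepsilon$ and $A$. A \emph{profile} is a
filtration $A=A_0\supseteq A_1\supseteq\cdots$ ending in $0$, together with a
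$(-1)^h\varepsilon$-symmetric form $b_h$ on each $A_h/A_{h+1}$, such that $b_0$
is induced by $\gamma|A$. The forms may be degenerate. The profile of
$X\in\g$ is given by
\[
A_h=A\cap X^hV,\qquad b_h(a,a')=\gamma(w,a')\ \text{ if } X^hw=a .
\]
This does not depend on $w$, because $\ker X^h\perp X^hV$. It has the stated
symmetry because $X$ is skew, and it vanishes for $a\in A_{h+1}$ because
$Xa'=0$. The profile is constant on orbits. It is unchanged when $X$ is
restricted to a nondegenerate invariant subspace containing $A$.

To each profile we attach a normal form. Let $S_h$ be the irreducible
$\mathfrak{sl}_2$-module with basis $w_h,Nw_h,\dots,N^hw_h$, where $N$ is the
raising operator and $w_h$ has lowest weight. Give it the invariant form with
$(w_h,N^hw_h)=1$, which is $(-1)^h$-symmetric. Choose a complement $A^{(h)}$ of
$A_{h+1}$ in $A_h$. Let $P_h$ be the smallest nondegenerate space containing
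$(A^{(h)},b_h)$, obtained by adjoining an isotropic space dual to the radical.
Put
\begin{equation}\label{model}
W=\bigoplus_h P_h\otimes S_h,\qquad X_0=\bigoplus_h 1\otimes N,
\end{equation}
and embed $A$ in $W$ by $a\mapsto a\otimes N^hw_h$ for $a\in A^{(h)}$. This
embedding is isometric, and $X_0$ has the given profile.

\begin{prop}\label{profiles}
Taking the profile is a bijection from the indecomposable $G(k)$-orbits in
$\g$ onto the profiles whose space $W$ is isometric to a subspace of $V$. The
orbit is represented by (\ref{model}), extended by zero, and one may take
$L=\Oo(W^\perp)$.
\end{prop}

\begin{proof}
Let $X$ and $E$ be as in lemma \ref{summand}. We first show that
$(E^\perp,X,A)$ is isomorphic to the normal form of its profile. By the
Jacobson--Morozov theorem there is an orthogonal decomposition
$E^\perp=\bigoplus P_h'\otimes S_h$ with $X=\bigoplus1\otimes N$. Identify the
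kernel of $X|E^\perp$ with $\bigoplus P_h'$. Then
$A_h=A\cap\bigoplus_{j\ge h}P'_j$.

We adjust this decomposition using the centralizer of $X$, whose action on
$\ker X$ was determined over $\R$ in \cite[\S3]{A}. Let $j>h$, let
$f:P'_h\to P'_j$ be linear, and let $i:S_h\to S_j$ be the map commuting with
$N$ that sends $w_h$ to $N^{j-h}w_j$. The skew map $f\otimes i-(f\otimes i)^*$
commutes with $X$ and raises weights by $j-h$. Its exponential is an isometry
which commutes with $X$ and acts on $\bigoplus P'_h$ as $1+f$. The maps $1+f$
generate the whole block unitriangular group. So we may arrange that
$A^{(h)}\subseteq P'_h$ for every $h$. The form of $P'_h$ restricts to $b_h$,
and hence $P'_h$ contains a copy of $P_h$ containing $A^{(h)}$. Thus $E^\perp$
contains the normal form $W$. Maximality of $E$ forces $E^\perp=W$.

If $X$ is indecomposable, then $X|E=0$. By Witt's extension theorem, two
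indecomposable elements with the same profile are therefore conjugate under
$G(k)$. Conversely, suppose that the space $W$ of a profile embeds in $V$. By
Witt's theorem the embedding can be made the identity on $A$. Extend $X_0$ by
zero and choose $E\supseteq W^\perp$ as in lemma \ref{summand}. By the above,
$\dim E^\perp=\dim W$. So $E=W^\perp$, and lemma \ref{summand} shows that
$X_0$ is indecomposable with $L=\Oo(W^\perp)$.
\end{proof}

\begin{example}
Let $\varepsilon=1$ and let $A$ be spanned by an isotropic vector $v^\circ$. A
profile consists of the integer $h$ at which the filtration drops and the
number $c=b_h(v^\circ,v^\circ)$, which vanishes if $h$ is zero or odd. There is
one Jordan block of size $h+1$ in $W$ if $c\ne0$, and there are two if $c=0$.
Over $\R$ this is \cite[proposition 5]{CK}, and $\sqrt{|c|}$ is the modulus
found there. For the Poincar\'e group $\gamma$ has four negative and two
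positive squares. The spaces $W$ that fit are those of table 1. They match
the five families in \cite[table 3]{CK}.
\end{example}

\begin{center}
\begin{tabular}{cccc}
$h$ & $c$ & $\dim W$ & $L$ \\ \hline
$4$ & $<0$ & $5$ & $\Oo(1)$ \\
$1$ & $0$ & $4$ & $\Oo(2)$ \\
$2$ & $>0$ & $3$ & $\Oo(2,1)$ \\
$2$ & $<0$ & $3$ & $\Oo(3)$ \\
$0$ & $0$ & $2$ & $\Oo(3,1)$
\end{tabular}\medskip

Table 1. Indecomposable orbits of the Poincar\'e group.
\end{center}

\section{Other groups and fields}\label{s8}

In this section we give two further consequences of theorem \ref{conj}, and
we show that the hypothesis on $k$ cannot be dropped.

\begin{prop}
With the choices made in part 2 of theorem \ref{main}, the map
$(X_0,l)\mapsto l\exp X_0$ induces a bijection from the disjoint union of the
sets of conjugacy classes of the groups $L(k)$ onto the set of conjugacy
classes of $G(k)$.
\end{prop}

\begin{proof}
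Let $g\in G(k)$ have Jordan decomposition $g_sg_u$. Apply theorem \ref{conj}
to the Zariski closure of the group generated by $g$, and let $L$ be a
maximal reductive subgroup normalized by $g$. Both $g_s$ and $g_u$ normalize
$L$. The closed subgroup generated by $L$ and $g_s$ is reductive and
normalized by $g$, so $g_s\in L$. By (\ref{norm}), $\log g_u=Y+X_0$ with
$Y\in\fl$ and $X_0\in\g^L$. These summands commute, so we may replace them by
their nilpotent parts. Then $g=l\exp X_0$ with $l=g_s\exp Y\in L(k)$.

The group $L$ determines this factorization. Indeed, suppose that also
$g=l'\exp X_0'$ with $l'\in L(k)$ and $X_0'\in\g^L$ nilpotent. Then $l'^{-1}l$ is
central in $L$, and it is the semisimple part of $\exp X_0'$. So $l=l'$.

For any $l\in L(k)$, a reductive subgroup containing $L$ is normalized by
$l\exp X_0$ if and only if it is $X_0$-stable. By lemma \ref{indec}, the
maximal reductive subgroups normalized by $g$ thus correspond bijectively to
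the triples $(X_0,L,l)$ with $X_0$ indecomposable, $L$ a Levi subgroup of
$G_{X_0}$, $l\in L(k)$ and $g=l\exp X_0$. By theorem \ref{conj} these triples
are conjugate. Now argue as for part 2 of theorem \ref{main}.
\end{proof}

A nonalgebraic group need not have Jordan decompositions, but the part of
theorem \ref{main} that concerns $[\fl,\fl]$ survives.

\begin{prop}
Let $G$ be any real Lie group and let $X\in\g$. The maximal $\ad X$-invariant
semisimple subalgebras $\fs$ of $\g$ are conjugate under $G_X$. Hence the
splitting $X=Z+Y$ with $Y\in\fs$ and $[Z,\fs]=0$ is unique up to conjugation
by $G_X$.
\end{prop}

\begin{proof}
By Ado's theorem we may view $\g$ as an algebra of real matrices. Then
$[\g,\g]$ is the Lie algebra of a connected algebraic group $G'$, which is
normalized by $\Gamma=\Gamma(X)$. Every semisimple subalgebra lies in
$[\g,\g]$. So by theorem \ref{conj} the subalgebras $\fs$ are the derived
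algebras of the maximal $\Gamma$-stable reductive subgroups of $G'$. They are
conjugate by a unipotent element $\exp z$ with $z\in[\g,\g]$ and $[z,X]=0$. The
exponential of $z$ in $G$ lies in $G_X$ and acts on $\g$ in the same way.
Finally $\fs$ determines $Y$, since each derivation of $\fs$ is $\ad Y$ for
exactly one $Y\in\fs$.
\end{proof}

\begin{example}
Theorem \ref{main} fails over every field $k$ of characteristic $p>0$. Let
$G$ be the algebraic group with $G(k)=\Gl_p(k[\delta])$, where $\delta^2=0$. It
has the Levi subgroup $L=\Gl_p$. The nilpotent elements $0$ and $\delta I$ of
$\g$ are fixed by $G$. Both are indecomposable. Indeed, in a splitting $Z+Y$
of either one, $Y$ is nilpotent and is fixed by a reductive group $R$ with
$Y\in\fr$. Being fixed by a maximal torus of $R$, it lies in the Lie algebra
of that torus, so $Y=0$.

Identify $k^p$ with $k[t]/(t^p)$. Let $Y=d/dt$ and let $T$ be multiplication
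by $t$, so that $[Y,T]=I$. Then
\[
(I-\delta T)\,Y\,(I-\delta T)^{-1}=Y+\delta I .
\]
Thus $(0,L,Y)$ and $(\delta I,L,Y)$ are decompositions of conjugate elements,
although $0$ and $\delta I$ are not conjugate.
\end{example}

\end{document}
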